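\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A Short Proof of the Optimal Uniform Concentration Inequality for Discrete Entropies on Finite Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhao's inequality for the deviation of the log-likelihood of $n$ independent variables on an alphabet of size $K$ from the negative entropy. Both tails follow from Jensen's inequality, Markov's inequality, and the elementary bound $e^{ty}\leq 1+ty+t^2e^y$, valid for $|t|\leq 1$ and $y\geq-\log 2$. No function has to be maximized or differentiated, and small alphabets need no separate treatment. We obtain the original constant on a wider range of deviations, and we include a proof that the rate $(\log K)^2/n=o(1)$ is optimal. The argument also covers misspecified log-likelihoods.
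\end{abstract}

{\it Keywords:} Concentration inequality; log-likelihood; entropy; moment generating function; asymptotic equipartition property

\section{Main result}

The concentration of the log-likelihood around the negative entropy underlies the method of typical sequences in information theory \cite{cover}. Zhao \cite{zhao-opt} gave a bound for this concentration that is uniform over all distributions on a finite alphabet and has the optimal dependence on the alphabet size. The purpose of this paper is to prove that theorem in a few lines. We state it in this section and compare the available proofs in Section \ref{sec:motivation}.

Let $\mathcal{C}$ be the set of probability vectors of length $K$. Let $X_1,\dots,X_n$ be independent variables in $\{1,\dots,K\}$, where $X_i$ has distribution $\V{p}_i=(p_{i1},\dots,p_{iK})\in\mathcal{C}$, and let $z_{ik}$ be the indicator of $\{X_i=k\}$. The centered log-likelihood\footnote{Logarithms without a subscript are natural, and $0\log 0=0$. Letters of probability zero are ignored in expectations.} of the $i$th observation is
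\begin{align*}
Y_i=\sum_{k=1}^K z_{ik}\log p_{ik}-\sum_{k=1}^K p_{ik}\log p_{ik}.
\end{align*}
Throughout, we write
\begin{align*}
L=\max\{\log K,\log 5\}.
\end{align*}
In asymptotic statements, $n\to\infty$ and $K$ may depend on $n$.

\begin{theorem}[Main result]\label{thm:main}
For $K\geq 2$, $n\geq 1$ and $0<\epsilon\leq 3L$,
\begin{align}
\sup_{\V{p}_1,\dots,\V{p}_n\in\mathcal{C}}\Prob\left(\left|\frac1n\sum_{i=1}^n Y_i\right|\geq\epsilon\right)\leq 2\exp\left(-\frac{n\epsilon^2}{4L^2}\right). \label{main1}
\end{align}
Moreover, if $(\log K)^2/n=\Omega(1)$, then for every $\epsilon>0$,
\begin{align}
\sup_{\V{p}_1,\dots,\V{p}_n\in\mathcal{C}}\Prob\left(\left|\frac1n\sum_{i=1}^n Y_i\right|\geq\epsilon\right)\not\to 0. \label{main2}
\end{align}
\end{theorem}

We make two comments on the statement. Firstly, it is Theorem 1 of \cite{zhao-opt}, with the same constants and with no restriction on the parameters. What we contribute is the proof of \eqref{main1}. Secondly, \cite{zhao-opt} states \eqref{main1} for sufficiently small $\epsilon$, and the range proved there lies within $0<\epsilon\leq 2L$. The range above is therefore larger for every $K$.

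\section{Motivation and related work}\label{sec:motivation}

The variables $Y_i$ have no lower bound that is uniform in $\V{p}_i$, so the inequalities of Hoeffding and Bernstein for bounded summands do not give \eqref{main1}. Zhao \cite{zhao-note} obtained a parameter-free bound that is useful when $(K^2\log K)/n=o(1)$, and Ren \cite{ren} sharpened the constants for $K=2$. We know of three arguments that reach the rate $(\log K)^2/n=o(1)$. All of them bound the moment generating function (MGF) of $Y_i$.

The proof in \cite{zhao-opt} solves two non-convex maximization problems over $\mathcal{C}$ by Lagrangian duality. For each problem one must choose a multiplier, classify the stationary points, and compare them with the boundary values. The last comparison takes a further lemma in an appendix.

Earlier, Holenstein and Renner \cite[Theorem 2]{hr} proved an inequality of the same type. In our notation, it bounds the left side of \eqref{main1} by
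\begin{align*}
2\exp\left(-\frac{(\log 2)\,n\epsilon^2}{2(\log(K+3))^2}\right),\qquad 0<\epsilon\leq\log K.
\end{align*}
This is stronger than \eqref{main1} for large $K$ and weaker for $K=5$. They use the fact that the reciprocal of the likelihood has mean at most $K$, and apply Jensen's inequality to the remainder $z^t-1-t\log z$. This requires three calculus lemmas: the remainder is increasing on $[1,\infty)$, is concave on $[4,\infty)$ for $|t|\leq 1/2$, and admits a quadratic bound in $t$. In a quantum version of the argument, Tomamichel, Colbeck and Renner \cite{tcr} first replace the remainder by $z^t+z^{-t}-2$ and then proceed by concavity.

The simplest earlier proof that we know is in a later note of Zhao \cite{zhao-inf}, which assumes only a bound $\sum_k p_{ik}^{1-r}\leq C_r$ for some $0<r<1$. The MGF is expanded in a power series, $p^r|\log p|^m$ is maximized over $p$ for every $m$, the maxima are estimated by Stirling's formula, and a geometric series is summed. This leads to the Bernstein-type bound
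\begin{align*}
2\exp\left(-\frac{n\epsilon^2}{2C_r/(\sqrt{\pi}r^2)+2\epsilon/r}\right).
\end{align*}
Taking $r=3/(2L)$ and $C_r=K^r$ gives \eqref{main1} for $\epsilon\leq L$, with a better constant when $\epsilon$ is small.

Our proof owes something to each of the last three papers. We use the mean of the reciprocal likelihood as in \cite{hr}, a fractional moment as in \cite{zhao-inf}, and a majorant of the form $e^y+e^{-y}-2$ as in \cite{tcr}. Comparing exponential series term by term is also standard in proofs of Bennett's and Bernstein's inequalities \cite[Chapter 2]{blm}. The additional observation is that, after rescaling the negative log-likelihood, one should \emph{shift it by $\log 2$}. The majorant is then at most $e^y$, and the shift halves the mean of $e^y$, which is enough to give the constant 4. This one step replaces the dual problems of \cite{zhao-opt}, the three calculus lemmas of \cite{hr}, and the maximization, Stirling estimate and geometric series of \cite{zhao-inf}. We make no attempt to optimize the constant.

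Section \ref{sec:fixed} contains the only lemma, and Section \ref{sec:main} deduces Theorem \ref{thm:main} from it. Sections \ref{sec:extension} and \ref{sec:application} treat misspecified likelihoods and source coding, and are not needed for the main result.

\section{An inequality for fixed parameters}\label{sec:fixed}

The following lemma will be applied to the negative log-likelihood of a single observation. It holds for both signs of $\lambda$.

\begin{lemma}\label{lem:key}
Let $W\geq 0$ be a random variable with finitely many values. For $s>0$ and $|\lambda|\leq s$,
\begin{align*}
\log\E\left[e^{\lambda(\E[W]-W)}\right]\leq\frac{\lambda^2}{2s^2}\,\E\left[e^{sW}\right].
\end{align*}
\end{lemma}

\begin{proof}
For $|t|\leq 1$ and $y\geq-\log 2$,
\begin{align*}
e^{ty}-1-ty\leq t^2\sum_{m\geq 2}\frac{|y|^m}{m!}=t^2\left(e^{|y|}-|y|-1\right)\leq t^2\left(e^y+e^{-y}-2\right)\leq t^2e^y,
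\end{align*}
where the three inequalities use $|t|^m\leq t^2$, $1-|y|\leq e^{-|y|}$, and $e^{-y}\leq 2$, respectively. Apply this with $t=-\lambda/s$ to the variable $U=sW-\log 2$, and take expectations:
\begin{align*}
\E[e^{tU}]\leq 1+t\,\E[U]+t^2\,\E[e^U]\leq\exp\left(t\,\E[U]+t^2\,\E[e^U]\right).
\end{align*}
This is the assertion, because $t(U-\E[U])=\lambda(\E[W]-W)$ and $e^U=e^{sW}/2$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first prove \eqref{main1}, in a one-sided form that holds for every $\epsilon$, and then prove \eqref{main2}. The only numerical fact required is $e^{3/2}=4.48\ldots<9/2$, which also shows that $L\geq\log 5>3/2$.

\begin{theorem}[Uniform bound for both tails]\label{thm:tails}
For $K\geq 2$, $\V{p}_1,\dots,\V{p}_n\in\mathcal{C}$, $\epsilon>0$, and either choice of sign,
\begin{align}
\Prob\left(\pm\frac1n\sum_{i=1}^n Y_i\geq\epsilon\right)\leq\exp\left(-n\min\left\{\frac{\epsilon^2}{4L^2},\frac{3\epsilon}{4L}\right\}\right). \label{tails}
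\end{align}
\end{theorem}

\begin{proof}
Let $W_i=-\log p_{iX_i}\geq 0$, so that $Y_i=\E[W_i]-W_i$ and
\begin{align*}
\E[e^{W_i}]=\sum_{k:\,p_{ik}>0}p_{ik}\cdot\frac{1}{p_{ik}}\leq K.
\end{align*}
Put $s=3/(2L)<1$. By Jensen's inequality for $x\mapsto x^s$, we have $\E[e^{sW_i}]\leq K^s\leq e^{3/2}<9/2$. Lemma \ref{lem:key} therefore gives
\begin{align}
\log\E[e^{\lambda Y_i}]\leq\frac{9\lambda^2}{4s^2}=\lambda^2L^2,\qquad|\lambda|\leq s. \label{mgf}
\end{align}
Choose $\lambda=\min\{\epsilon/(2L^2),s\}$. By Markov's inequality and independence,
\begin{align}
\Prob\left(\pm\sum_{i=1}^n Y_i\geq n\epsilon\right)\leq e^{-n\lambda\epsilon}\prod_{i=1}^n\E[e^{\pm\lambda Y_i}]\leq e^{-n\lambda\epsilon+n\lambda^2L^2}\leq e^{-n\lambda\epsilon/2}, \label{chernoff}
\end{align}
which is \eqref{tails}.
\end{proof}

For $\epsilon\leq 3L$, the minimum in \eqref{tails} is its first term. Adding the two tails proves \eqref{main1}.

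For \eqref{main2} we use the same distribution as \cite{hr} and \cite{zhao-opt}. The ordinary central limit theorem suffices here in place of the Berry--Esseen theorem used in \cite{zhao-opt}.

\begin{theorem}[Rate optimality]\label{thm:opt}
Suppose that, for some $c>0$, we have $\log K\geq c\sqrt n$ for infinitely many $n$. Then \eqref{main2} holds for every $\epsilon>0$.
\end{theorem}

\begin{proof}
Consider only such $n$, large enough that $K\geq 3$. Then $\log(K-1)\geq\frac12\log K\geq\frac c2\sqrt n$. Let every $\V{p}_i$ equal $\bigl(\frac12,\frac1{2(K-1)},\dots,\frac1{2(K-1)}\bigr)$. Then $Y_i=\frac12\log(K-1)\,w_i$, where $w_1,\dots,w_n$ are independent and uniform on $\{-1,1\}$. Hence
\begin{align*}
\Prob\left(\left|\frac1n\sum_{i=1}^n Y_i\right|\geq\epsilon\right)\geq\Prob\left(\left|\frac1{\sqrt n}\sum_{i=1}^n w_i\right|\geq\frac{4\epsilon}{c}\right)\to 2\Phi\left(-\frac{4\epsilon}{c}\right)>0,
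\end{align*}
where $\Phi$ is the standard normal distribution function.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

Theorem \ref{thm:tails} also contains the two one-sided bounds of \cite{zhao-opt} (Theorems 7 and 9 in the arXiv version), which are stated for $K\geq 5$. Firstly, $Y_i\leq\E[W_i]\leq\log K$, so the right tail is empty for $\epsilon>L$, and the bound $\exp(-n\epsilon^2/(4L^2))$ holds on that side for all $\epsilon>0$. Secondly, the left-tail exponent in \cite{zhao-opt} is $n\min\{\epsilon^2/(4L^2),\epsilon/(2b^*)\}$ for a certain $b^*\geq L$, and this is at most the exponent in \eqref{tails}.

\section{Extension to a misspecified model}\label{sec:extension}

Following \cite{zhao-note,zhao-opt}, partition $\{1,\dots,n\}$ into groups, and let $\bar{\V{p}}_i$ be the average of $\V{p}_j$ over the group that contains $i$. Each $X_i$ still has distribution $\V{p}_i$, but its likelihood is evaluated at $\bar{\V{p}}_i$. Define
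\begin{align*}
\bar Y_i=\sum_{k=1}^K z_{ik}\log\bar p_{ik}-\sum_{k=1}^K p_{ik}\log\bar p_{ik}.
\end{align*}
This is well defined, since $p_{ik}>0$ implies $\bar p_{ik}>0$.

\begin{theorem}[Inequalities for the misspecified model]
Theorems \ref{thm:main} and \ref{thm:tails} remain true with $\bar Y_i$ in place of $Y_i$.
\end{theorem}

\begin{proof}
Let $\bar W_i=-\log\bar p_{iX_i}\geq 0$, so that $\bar Y_i=\E[\bar W_i]-\bar W_i$. For a group $G$ with average $\V{q}$,
\begin{align*}
\sum_{i\in G}\E[e^{\bar W_i}]=\sum_{k:\,q_k>0}\frac{1}{q_k}\sum_{i\in G}p_{ik}\leq|G|\,K.
\end{align*}
Thus $\frac1n\sum_i\E[e^{\bar W_i}]\leq K$. With $s=3/(2L)$, Jensen's inequality gives $\frac1n\sum_i\E[e^{s\bar W_i}]\leq K^s<9/2$. Summing Lemma \ref{lem:key} over $i$, we obtain $\sum_i\log\E[e^{\lambda\bar Y_i}]\leq n\lambda^2L^2$ for $|\lambda|\leq s$, which is all that \eqref{chernoff} uses. In the proof of Theorem \ref{thm:opt} the $\V{p}_i$ are equal, so $\bar Y_i=Y_i$ there.
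\end{proof}

\section{An application in information theory}\label{sec:application}

The range in Theorem \ref{thm:main} carries over to the coding bounds of \cite{zhao-opt}. We illustrate this with Proposition 1 of that paper, using the usual typical-set argument \cite{cover}. Let $X_1,\dots,X_n$ be identically distributed with entropy $H$ in bits, and let $L_2=L/\log 2$.

\begin{proposition}
For $K\geq 2$ and $0<\epsilon\leq 3L_2$, the sequence $(X_1,\dots,X_n)$ can be encoded in $\lceil n(H+\epsilon)\rceil$ bits with probability of error at most $\exp(-n\epsilon^2/(4L_2^2))$.
\end{proposition}

\begin{proof}
Fewer than $2^{n(H+\epsilon)}$ sequences have probability greater than $2^{-n(H+\epsilon)}$, so these can be given distinct codewords. An error then requires $\frac1n\sum_iY_i\leq-\epsilon\log 2$, and \eqref{tails} bounds the probability of this event.
\end{proof}

\section{Conclusion}

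We derived the uniform concentration inequality of \cite{zhao-opt}, with its original constant, from one pointwise bound on the exponential function. The MGF estimate \eqref{mgf} uses only two properties of the negative log-likelihood $W$: it is nonnegative, and $\E[e^W]\leq K$. This explains why the parameters may approach the boundary of $\mathcal{C}$ at no cost, and why the misspecified model requires no new idea.

\end{document}
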